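# A short proof of the prophet inequality for a matroid and a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baek and Ma proved an ex-ante prophet inequality with ratio $1/((d_1+1)(d_2+1))$ for sets that are independent in both a matroid and a graph. We give a short, self-contained proof. The thresholds are fixed in advance, the matroid prices are the gradient of a sum of logarithms, and the matroid argument is a single basis exchange. Changing only the choice of thresholds improves the ratio to $1/(d_1+d_2+1)$, which we show is optimal.

## 1. The theorem and its background

Agents $N=\{1,\dots,T\}$ arrive in this known order. Their values $V_t$ are independent, with known distributions and finite means. An online algorithm sees $V_t$ when $t$ arrives and must accept or reject her irrevocably. The accepted set must be *feasible*, meaning independent both in a matroid $M$ and in a graph $G$ on $N$. Let $\mathrm{ALG}$ be its expected total value.

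The *ex-ante prophet* chooses any joint distribution $(V_1^*,\dots,V_T^*)$ with the same marginals, sees all the values, and selects a feasible set. Let $\mathrm{OPT}$ be the best expected value he can obtain. The usual prophet, whose values are independent, is a special case.

Put $d_1=0$ if $M$ is free (every set is independent), and $d_1=1$ otherwise. Let $d_2$ be the largest size of an independent set of $G$ consisting of earlier neighbours of a single agent.

**Theorem 1** (Baek and Ma [1, Theorem 1]). *There is an online algorithm with*
$$\mathrm{ALG}\ \ge\ \frac{\mathrm{OPT}}{(d_1+1)(d_2+1)}.$$

### Previous proofs

The proof in [1] is the only one I know of for a general graph. The same authors obtain the same form of guarantee for network revenue management in [2]. The proof builds on the matroid prophet inequality of Kleinberg and Weinberg [3] and its ex-ante version by Lee and Singla [4].

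It constructs a correlated "restricted prophet" and defines a residual function, namely that prophet's expected optimum given the agents accepted so far. Differences of this function serve as adaptive prices. The analysis telescopes the prices, imports submodularity of the residual function from [3], and compares the final residual with the algorithm's surplus.

Without the graph, three papers from 2026 obtain the ex-ante ratio $1/2$ with fixed thresholds.

- Kalantarzadeh and Pashkovich [5], and Abdi, Banihashem, Hajiaghayi and Mittal [7], repeatedly extract and contract a densest set. They show that the resulting thresholds decrease, analyse each minor separately, and sum along the chain.
- MacRury, Nuti and Vondrák [6] minimize a nonsmooth convex function of the prices. Its optimality conditions say that each agent's surplus is her price times her coordinate in a maximum-price fractional basis. From this they recover a principal partition and analyse its blocks.

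Papers [5, 6] also obtain $1/(k+1)$ for the intersection of $k$ matroids. This does not imply Theorem 1: a star whose centre arrives first has $d_2=1$ but needs $T-1$ matroids.

### What is new

Section 2 proves Theorem 1 from the basic properties of matroid bases and circuits, assuming no earlier prophet inequality. Unlike [1], it needs no restricted prophet, residual function, adaptive prices or submodularity. Unlike [5–7], it needs no decomposition of the matroid, so it also shortens those arguments when there is no graph.

Two steps replace that machinery. We accept only sets that extend to a maximum-price basis, and analyse this rule by one exchange. We obtain the prices by differentiating a sum of logarithms.

Several ideas are borrowed. The graph tolls and their analysis come from [1], where they are credited to approximate dynamic programming; they are reproved below. Fixed prices with a stricter feasibility rule come from [5], and the relation between prices and surpluses appears in [6]. The exchange is Brualdi's [8]. The logarithmic objective is in the style of Eisenberg and Gale [9].

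The same two lemmas also give the optimal constant, which to my knowledge is new.

**Theorem 2.** *There is an online algorithm with $\mathrm{ALG}\ge \mathrm{OPT}/(d_1+d_2+1)$. For every $d_1\in\{0,1\}$ and every integer $d_2\ge0$, this ratio is best possible against the ex-ante prophet.*

Thus for a non-free matroid, $1/(2d_2+2)$ improves to $1/(d_2+2)$. Theorem 2 uses Brouwer's fixed-point theorem. The proof of Theorem 1 does not.

## 2. Proof of Theorem 1

Write $c(S)=\sum_{t\in S}c_t$ and $y^+=\max(y,0)$. Let $\Gamma_t$ be the set of neighbours of $t$ that arrive after $t$.

Fix a prophet, let $I$ be his random feasible set, and put
$$x_t=\Pr(t\in I),\qquad a_t=\mathbb E\big[V_t^*\,\mathbf 1_{\{t\in I\}}\big].$$
His value is $a(N)$. It suffices to compete with each fixed prophet, because the optimal online algorithm then competes with all of them. Delete the agents with $x_t=0$. This preserves $a(N)$ and cannot increase $d_1$ or $d_2$.

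### The algorithm

The algorithm uses nonnegative *prices* $p_t$ and *tolls* $\pi_t$, chosen below. Let $P$ be the maximum of $p(B)$ over the bases $B$ of $M$. Call a basis *heaviest* if it attains $P$. Call a set *extendable* if it is contained in a heaviest basis.

> An arriving agent $t$ is *available* if none of her neighbours has been accepted and adding her keeps the accepted set extendable. Accept $t$ if she is available and $V_t\ge p_t+\pi_t$.

The accepted set is always feasible and extendable. For an extendable set $Y$, define
$$F(Y)=\{t\in N:\ Y\cup\{t\}\text{ is extendable}\}.$$

**Lemma 1 (accounting).** *Suppose that $u\in\mathbb R_{\ge0}^N$ satisfies*
$$u_t+x_tp_t=(a_t-x_t\pi_t)^+\quad\text{and}\quad \pi_t\ge u(\Gamma_t)\qquad\text{for all }t. \tag{1}$$
*Then $\mathrm{ALG}\ge\mathbb E\,[\,p(Y)+u(F(Y))\,]$, where $Y$ is the final accepted set.*

*Proof.* First, $\mathbb E(V_t-p_t-\pi_t)^+\ge u_t$. This is clear if $u_t=0$. Otherwise (1) gives
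$$u_t=a_t-x_t(p_t+\pi_t)=\mathbb E\big[(V_t^*-p_t-\pi_t)\mathbf 1_{\{t\in I\}}\big]\le\mathbb E(V_t-p_t-\pi_t)^+.$$

Let $O$ be the set of agents who are available on arrival. The event $t\in O$ depends only on earlier values, so it is independent of $V_t$. Hence
$$\mathrm{ALG}=\mathbb E\Big[p(Y)+\pi(Y)+\sum_{t\in O}(V_t-p_t-\pi_t)^+\Big]\ \ge\ \mathbb E\big[p(Y)+\pi(Y)+u(O)\big].$$

Subsets of extendable sets are extendable. So an agent of $F(Y)\setminus O$ was unavailable because she lies in $\Gamma_s$ for some $s\in Y$. Therefore $\pi(Y)\ge\sum_{s\in Y}u(\Gamma_s)\ge u(F(Y)\setminus O)$, and the lemma follows. ∎

Let $Q$ be the convex hull of the indicator vectors of the bases of $M$.

**Lemma 2 (exchange).** *Suppose that $z\in Q$ satisfies $p\cdot z=P$, and put $u_t=p_tz_t$. Then $p(Y)+u(F(Y))\ge P$ for every extendable set $Y$.*

*Proof.* Let $B$ be any heaviest basis. Among the heaviest bases containing $Y$, choose $A$ with $|A\cap B|$ largest. We claim that $A\setminus Y\subseteq B$.

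Suppose $e\in A\setminus(Y\cup B)$, and let $C$ be the unique circuit in $B+e$. The set $C-e$ spans $e$ and $A-e$ does not, so some $f\in C-e$ is not spanned by $A-e$. Then $A-e+f$ and $B+e-f$ are both bases. Their prices add up to $2P$, so both are heaviest. Now $A-e+f$ contradicts the choice of $A$.

Thus $A\setminus Y\subseteq B\cap F(Y)$, and so
$$p(Y)+p(B\cap F(Y))\ \ge\ p(A)=P.$$
Since $p\cdot z=P$, the point $z$ is a convex combination of heaviest bases $B$. Averaging over this combination turns $p(B\cap F(Y))$ into $u(F(Y))$. ∎

### Choosing the tolls

For $t=T,\dots,1$, define
$$\pi_t=b(\Gamma_t),\qquad b_t=(a_t-x_t\pi_t)^+.$$
Every agent has at most $d_2$ earlier neighbours in $I$. So for any $c\in\mathbb R_{\ge0}^N$,
$$\sum_t x_t\,c(\Gamma_t)=\mathbb E\sum_{t\in I}c(\Gamma_t)\le d_2\,c(N). \tag{2}$$
Summing $a_t\le b_t+x_t\pi_t$ over $t$ and applying (2) to $b$ gives
$$a(N)\le(d_2+1)\,b(N).$$
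It remains to choose prices for which $\mathrm{ALG}\ge b(N)/(d_1+1)$.

### Choosing the prices

If $M$ is free, take $p=0$ and $u=b$. Then (1) holds and $F(Y)=N$, so Lemma 1 gives $\mathrm{ALG}\ge b(N)$.

Otherwise, let $z$ maximize $\sum_t b_t\log(x_t+z_t)$ over the compact set $Q$. Let $p$ be the gradient at $z$, and define $u$ as in Lemma 2:
$$p_t=\frac{b_t}{x_t+z_t},\qquad u_t=p_tz_t.$$
Moving from $z$ towards a basis $B$ cannot increase the objective, so $p(B)-p\cdot z\le0$. Hence $p\cdot z=P$.

We have $u_t+x_tp_t=b_t$, and in particular $u\le b$, so (1) holds. Lemmas 1 and 2 give $\mathrm{ALG}\ge P$. Finally, $I$ is always contained in a basis, so
$$b(N)=p\cdot z+p\cdot x=P+\mathbb E\,p(I)\le 2P\le 2\,\mathrm{ALG}.$$
This proves Theorem 1. ∎

## 3. The optimal constant: proof of Theorem 2

### The guarantee

For a free matroid the guarantee is that of Theorem 1, so let $d_1=1$. The tolls above were $b(\Gamma_t)$, whereas Lemma 1 needs only $u(\Gamma_t)$. We remove this slack with a fixed point, as is done for other constraints in [5, 6, 10].

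For $z\in Q$ and $t=T,\dots,1$, define
$$\pi_t=u(\Gamma_t),\qquad p_t=\frac{(a_t-x_t\pi_t)^+}{x_t+z_t},\qquad u_t=p_tz_t.$$
These are continuous functions of $z$, and they satisfy (1).

Following the standard argument for variational inequalities [11], map $z$ to the point of $Q$ nearest to $z+p(z)$. This is a continuous map from a nonempty compact convex set to itself, so it has a fixed point $z$ by Brouwer's theorem. At that point, the nearest-point condition says that $p\cdot(q-z)\le0$ for all $q\in Q$. Thus $u(N)=p\cdot z=P$.

Lemmas 1 and 2 again give $\mathrm{ALG}\ge P$. By (1), and by (2) applied to $u$,
$$a(N)\ \le\ u(N)+p\cdot x+\sum_tx_t\,u(\Gamma_t)\ \le\ P+P+d_2P\ \le\ (d_2+2)\,\mathrm{ALG}.$$

### Optimality

Fix the desired parameters $d_1,d_2$ and put $k=d_1+d_2$. The case $k=0$ is trivial, so assume $k\ge1$. We realize the "choose within one group" constraint used for lower bounds in [3].

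Take $m\ge1$ groups, each with $d_2$ *ordinary* agents and $d_1$ *special* agents, and one further agent $r$. All ordinary agents arrive first, then the special agents, then $r$.

- The graph joins each ordinary agent to every agent outside her group, including $r$. It has no other edges.
- The matroid allows at most one agent from among $r$ and the special agents. It imposes no other restriction.

The matroid is free exactly when $d_1=0$. Every earlier neighbour of any agent is ordinary, an independent set of ordinary agents lies in one group, and $r$ is adjacent to all ordinary agents. So the graph parameter is exactly $d_2$. The feasible sets are $\{r\}$ and the subsets of a single group.

Let $\varepsilon=1/(m+1)$. Each group member has value $1$ with probability $\varepsilon$, and $r$ has value $1/\varepsilon$ with probability $\varepsilon$. Otherwise the values are $0$.

The prophet picks uniformly among the $m$ groups and $\{r\}$, and gives nonzero values to exactly the picked agents. This respects the marginals, so $\mathrm{OPT}\ge1+k(1-\varepsilon)$.

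Now consider any online algorithm. If it accepts a group member, it gets at most $1$ from the first such member and at most $(k-1)\varepsilon$ in conditional expectation afterwards. If it accepts no group member, it gets at most $\mathbb EV_r=1$ in conditional expectation. Hence $\mathrm{ALG}\le1+k\varepsilon$. Letting $m\to\infty$ rules out every ratio above $1/(k+1)$. ∎

## 4. Remarks

**The linear-programming benchmark.** Apart from nonnegativity of $x$, both guarantees use only three properties of $(x,a)$:

1. The vector $x$ is a convex combination of independent sets of $M$.
2. The earlier neighbours of each agent have total $x$-weight at most $d_2$.
3. For all $t$ and $\theta\ge0$, we have $a_t-\theta x_t\le\mathbb E(V_t-\theta)^+$.

Solutions of the linear program in [1, Section 2.1] for $d$-dimensional interval constraints have these properties, with $d$ in place of $d_2$. So both guarantees hold against that benchmark too. For a matroid together with single-server interval constraints, the ratio $1/4$ of [1] becomes $1/3$.

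**Scope.** Like Theorem 1 of [1], both theorems assert the existence of an algorithm that knows the arrival order. I make no claim about computing the fixed point of Section 3 efficiently. The separate extension to XOS valuations in [1, Theorem 2] is not treated here.
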